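# The Magnetic Field of an Electroweak Bubble Collision Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the electromagnetic field produced when two bubbles with arbitrary Higgs orientations collide in the classical $SU(2)\times U(1)$ theory. If $w$ is the overlap of the two orientations, a magnetic field appears if and only if $(1-|w|^2)\,{\rm Im}\,w\neq0$, and this quantity factors out of the full nonlinear solution. For ultrarelativistic walls we prove that the collision reduces to ordinary differential equations, for every orientation and Higgs potential. At fixed Higgs modulus and small misalignment $\theta$ we obtain the field in closed form, up to times at which perturbation theory fails. The collision separates electric charge and leaves a coherent field of order $\theta^3$, which the $W$ condensate screens only after a proper time of order $1/(\theta^2m_W)$. Its flux per unit rapidity grows as $1/\theta$.

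## I. Introduction

The bubbles of a first order phase transition choose their vacua independently. In the electroweak theory this mismatch cannot leave stable defects [1], but it may leave a magnetic field [2]. Kibble and Vilenkin [3] computed the field of two colliding bubbles in a $U(1)$ model. They found a ring of flux proportional to the phase difference, and later estimates have been built on their solution [4].

Grasso and Riotto [5], extending work of Saffin and Copeland [6], analysed two relative orientations for which an electroweak collision is effectively Abelian. They argued that magnetic fields are carried by $W$ and $Z$ configurations. They left open both the general orientation and the validity of the Abelian estimates. Törnkvist [7] then showed that the field they assign to a pure $Z$ configuration disappears with 't Hooft's definition of the electromagnetic tensor.

The results closest to ours are in two conference reports by Törnkvist [8,9]. He announced that perturbation theory gives a field proportional to $k_3(1-k_3^2)\sin^3\theta_W/g$, where $\mathbf k$ is the axis of the $SU(2)$ rotation relating the bubbles, and he traced it to the $W$–$Z$ mass difference. He outlined the solution as a multiple integral over products of Bessel functions, and estimated its coherence length as $1/m_W$. Other studies use linearised equations with $W$ fields already present in the bubbles [10], lattice simulations [11], or static random Higgs configurations [12].

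In this Letter we treat the nonlinear problem. We first prove that the angular factor of Ref. [8] is an exact factor of the field, and that its zeros are the only orientations without a magnetic field. We then derive the ultrarelativistic limit with no expansion in the orientation or the couplings. Finally we solve the limiting equations at fixed modulus and small misalignment. The result, Eqs. (23) and (24), contains a component whose coherence length is parametrically larger than $1/m_W$.

## II. The electromagnetic field and the initial data

We measure $\rho=|\Phi|$ in units of its vacuum value and lengths in units of $1/m_W$. We write $s_W=\sin\theta_W$, $c_W=\cos\theta_W$ and $\epsilon=\tan^2\theta_W$. The covariant derivative is $D_\mu=\partial_\mu-iA_\mu$ with $A_\mu=\frac12(\mathbf W_\mu\cdot\boldsymbol\sigma+\epsilon Y_\mu)$, so the canonical fields are $\mathbf W/g$ and $\epsilon Y/g'$. With signature $(+,-,-,-)$ the field equations are

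$$
\begin{gathered}
D^\mu D_\mu\Phi+U'(\rho^2)\Phi=0,\\
D^\mu\mathbf F_{\mu\nu}=\mathbf j_\nu\equiv2\,{\rm Im}(\Phi^\dagger\boldsymbol\sigma D_\nu\Phi),\qquad
\partial^\mu Y_{\mu\nu}=2\,{\rm Im}(\Phi^\dagger D_\nu\Phi).
\end{gathered}\tag{1}
$$

The potential $U$ is smooth and bounded below. The plasma is not included.

Where $\Phi\ne0$, let $\mathbf n=-\Phi^\dagger\boldsymbol\sigma\Phi/\rho^2$. In the unitary gauge $\mathbf n=\mathbf e_3$ and $\mathbf j_\mu=-\rho^2(\mathbf W_\mu-\epsilon Y_\mu\mathbf n)$. This gives the covariant identities

$$
D_\mu\mathbf n=\rho^{-2}\,\mathbf n\times\mathbf j_\mu,\qquad \partial^\mu Y_{\mu\nu}=-\mathbf n\cdot\mathbf j_\nu. \tag{2}
$$

We use the electroweak form of 't Hooft's tensor [13,7]. In physical units it is $eF^{\rm em}_{\mu\nu}=s_W^2m_W^2\,G_{\mu\nu}$, where

$$
G_{\mu\nu}=\mathbf n\cdot\mathbf F_{\mu\nu}+Y_{\mu\nu}-\rho^{-4}\,\mathbf n\cdot(\mathbf j_\mu\times\mathbf j_\nu). \tag{3}
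$$

In the unitary gauge $G$ is the curl of $W^3+Y$, so it obeys Faraday's law.

A constant gauge transformation brings the two orientations to the form

$$
\Phi_1=\begin{pmatrix}0\\1\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}i\xi\\ w\end{pmatrix}=(w_1+i\mathbf K\cdot\boldsymbol\sigma)\Phi_1,\qquad \mathbf K=(\xi,0,-w_2). \tag{4}
$$

Here $w=w_1+iw_2=\Phi_1^\dagger\Phi_2$ and $\xi^2=1-|w|^2$. We define

$$
\Delta=w_2\,\xi^2=(1-|w|^2)\,{\rm Im}\,w. \tag{5}
$$

For $\Phi_2=\exp(i\theta_0\mathbf k\cdot\boldsymbol\sigma)\Phi_1$ this equals $-k_3(1-k_3^2)\sin^3\theta_0$.

As in Refs. [5,6], we superpose the bubbles and start with no gauge fields:

$$
\Phi=f_1\Phi_1+f_2\Phi_2,\qquad \dot\Phi=0,\qquad A_\mu=F_{\mu\nu}=0\qquad(t=0). \tag{6}
$$

The functions $f_{1,2}$ are copies of a smooth, positive radial profile centred at $z=\mp R$ on the $z$ axis. The radial derivative of the profile is bounded, and negative away from the centre. We denote the distance from the axis by $r$.

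## III. Bubble collisions that reduce to $U(1)$

Two Abelian reductions will be needed. They are essentially those of Refs. [5,6].

First let $\epsilon=0$, and take

$$
\Phi=(\varphi_0+i\varphi_1\mathbf K\cdot\boldsymbol\sigma)\Phi_1,\qquad \mathbf W_\mu=\alpha_\mu\mathbf K,\qquad Y_\mu=w_2\alpha_\mu, \tag{7}
$$

with $\varphi_0,\varphi_1,\alpha_\mu$ real. The Pauli algebra gives

$$
\mathbf j_\mu=\left[2(\varphi_0\partial_\mu\varphi_1-\varphi_1\partial_\mu\varphi_0)-\rho^2\alpha_\mu\right]\mathbf K,\qquad
\mathbf n\cdot\mathbf K=-w_2,\qquad |\mathbf n\times\mathbf K|^2=\xi^2. \tag{8}
$$

Hence Eqs. (1) close on (7) and become those of an Abelian Higgs model. The data (6) have this form, so by uniqueness the solution keeps it. The first two terms of (3) cancel and the third vanishes. Thus $G=0$ at all times.

Next let $\xi=0$, with $\epsilon$ arbitrary. The equations close on fields for which the upper component of $\Phi$ vanishes, $\mathbf W_\mu=W_\mu^3\mathbf e_3$ and $Y_\mu=-W^3_\mu$. This is a pure $Z$ configuration, and again $G=0$.

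## IV. Bubble collisions with arbitrary orientation

We now show that, *wherever the solution with data (6) is smooth and $\Phi\neq0$,*

$$
G_{\mu\nu}=\epsilon\,\Delta\,\mathcal K_{\mu\nu}, \tag{9}
$$

*with $\mathcal K$ smooth in the coordinates and in $\xi,w_1,w_2,\epsilon$. A magnetic field is generated if and only if $\epsilon\Delta\ne0$.*

Treat $\xi,w_1,w_2,\epsilon$ as independent real parameters. In the Lorenz gauge, Eqs. (1) form a semilinear wave system whose coefficients and data are smooth in these parameters. Hence $G$ is smooth in them.

The constant transformation ${\rm diag}(-1,1)$ reverses $\xi$, so $G$ is even in $\xi$. Charge conjugation, $\Phi\to\Phi^*$ and $A\to-A^*$, reverses $\xi$, $w_2$ and $G$, so $G$ is odd in $w_2$. By Sec. III, $G$ vanishes at $\xi=0$ and at $\epsilon=0$. Taylor's formula with integral remainder then gives (9).

To see that $\mathcal K$ is not identically zero, we compute its first term in $t$. In the temporal gauge the potentials and $\Phi$ are even in $t$. Put $\mathbf h=f_1\nabla f_2-f_2\nabla f_1$. By (8) and (2),

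$$
\mathbf j_i=2h_i\mathbf K+O(t^2),\qquad Y_i=w_2h_it^2+O(t^4).
$$

Let $\delta$ denote the difference from the solution with $\epsilon=0$, for which $G=0$. Since $\epsilon$ enters (1) only through $\epsilon Y$, the differences $\delta\Phi$, $\delta\mathbf W$ and $\delta Y$ are $O(t^4)$. Therefore $\delta\mathbf j_i=\epsilon\rho^2Y_i\mathbf n+O(t^4)$, and

$$
\delta\mathbf F_{0i}=\tfrac13\epsilon w_2t^3\rho^2h_i\,\mathbf n+O(t^5),\qquad
\delta Y_{0i}=-\tfrac13\epsilon w_2t^3\rho^2h_i+O(t^5).
$$

These two contributions cancel in (3).

Gauss's law gives $\delta\mathbf j_0=\partial_i\,\delta\mathbf F_{0i}+O(t^5)$. At $t=0$, Eq. (2) gives $\partial_i\mathbf n=2\rho^{-2}h_i\,\mathbf n\times\mathbf K$. The part of $\delta\mathbf j_0$ orthogonal to $\mathbf n$ is therefore $\frac23\epsilon w_2t^3h^2\,\mathbf n\times\mathbf K+O(t^5)$. Parts parallel to $\mathbf n$ drop out of the triple product in (3). Using $\mathbf n\cdot[(\mathbf n\times\mathbf K)\times\mathbf K]=-\xi^2$ and then Faraday's law, we find

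$$
G_{0i}=\frac43\,\epsilon\Delta\,t^3\,\frac{h^2h_i}{\rho^4}+O(t^5),\qquad
\frac{e\mathbf B}{s_W^2m_W^2}=-\frac{\epsilon\Delta}{3}\,t^4\,\nabla\times\frac{h^2\mathbf h}{\rho^4}+O(t^6), \tag{10}
$$

where $\rho^2=f_1^2+f_2^2+2w_1f_1f_2$.

The vector $\mathbf h/\rho^2$ is the gradient of a function of $f_2/f_1$, so the curl equals $\nabla(h^2/\rho^2)\times\mathbf h/\rho^2$. On the plane $z=0$, $\mathbf h$ is nonzero and parallel to the axis, and

$$
h^2/\rho^2=2(\partial_zf_2)^2/(1+w_1).
$$

This is positive and tends to zero as $r\to\infty$, so its radial derivative is nonzero somewhere. The magnetic field is nonzero there, which completes the proof.

## V. Magnetic fields from ultrarelativistic walls

For well separated bubbles, Eq. (10) describes only the overlap of their tails. The main field is produced when the walls meet.

Two vacuum bubbles have $SO(2,1)$ symmetry [14]. The fields depend on $z$ and $s=\sqrt{t^2-r^2}$, and $A=A_s\,ds+A_z\,dz$. The electromagnetic field consists of

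$$
eB_\varphi=-\frac rs\,s_W^2m_W^2\,G_{sz},\qquad eE_z=\frac ts\,s_W^2m_W^2\,G_{sz}. \tag{11}
$$

Set $u=s-R-z$ and $v=s-R+z$. We neglect the exponential tails ahead of the walls, so that the bubbles interact only in $u,v\ge0$. The collision is then defined by the characteristic data

$$
\Phi=f(\gamma u)\Phi_1,\ \ A_u=0\quad(v=0);\qquad
\Phi=f(\gamma v)\Phi_2,\ \ A_v=0\quad(u=0), \tag{12}
$$

with $F_{sz}=0$ on both lines. Here $1/\gamma$ is the contracted wall thickness. The smooth profile $f(x)$ vanishes for $x\le0$, and $f\to1$, $xf'\to0$ as $x\to\infty$.

Fast scalar walls are known to pass through each other [15] and to leave a boost invariant field between them [16]. Colliding nuclei similarly leave a longitudinal colour field [17]. We establish the corresponding result for the electroweak system.

Let $\tau=\sqrt{uv}$ and $\eta=\frac12\ln(v/u)$. From now on a dot means $d/d\tau$. *As $\gamma,R\to\infty$ the solution converges, in a suitable gauge and uniformly on compact subsets of $u,v>0$, to*

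$$
\Phi=\Phi(\tau),\qquad A=\tau X\,d\eta,\qquad X=\tfrac12\left[\mathbf x(\tau)\cdot\boldsymbol\sigma+\epsilon y(\tau)\right],
$$

*where*

$$
\begin{gathered}
\dot{\mathbf x}+\mathbf x/\tau=\mathbf E,\qquad \dot{\mathbf E}=-\rho^2(\mathbf x-\epsilon y\,\mathbf n),\\
\dot y+y/\tau=E_Y,\qquad \dot E_Y=\rho^2(\mathbf n\cdot\mathbf x-\epsilon y),\\
\ddot\Phi+\dot\Phi/\tau+X^2\Phi+U'\Phi=0,
\end{gathered}\tag{13}
$$

*with $\mathbf x=y=\dot\Phi=0$ at $\tau=0$ and*

$$
\Phi(0)=\Phi_1+\Phi_2,\qquad \mathbf E(0)=2\mathbf K,\qquad E_Y(0)=2w_2. \tag{14}
$$

*The field $G_{sz}$ converges wherever $\Phi(\tau)\ne0$.* In particular the limit does not depend on the wall profile.

To prove this, put $\ell=s/R$, $\Psi=\ell\Phi$ and $\mathcal E=\ell^2F_{sz}$, where $F$ is the matrix field strength of $A$. Define

$$
\mathcal J(\Psi,\Psi')={\rm Im}(\Psi^\dagger\boldsymbol\sigma\Psi')\cdot\boldsymbol\sigma+\epsilon\,{\rm Im}(\Psi^\dagger\Psi').
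$$

In the gauge $\partial_uA_v+\partial_vA_u=0$, Eqs. (1) become

$$
\begin{aligned}
\partial_u\partial_v\Psi&=i(A_u\partial_v\Psi+A_v\partial_u\Psi)+\tfrac12\{A_u,A_v\}\Psi-\tfrac14U'\Psi,\\
\partial_uA_v&=-\partial_vA_u=\mathcal E/(4\ell^2)+\tfrac i2[A_u,A_v],\\
\partial_v\mathcal E&=i[A_v,\mathcal E]+\mathcal J(\Psi,D_v\Psi),
\end{aligned}\tag{15}
$$

together with the constraint $D_u\mathcal E+\mathcal J(\Psi,D_u\Psi)=0$. The constraint holds on $v=0$. Its $D_v$ derivative vanishes by current conservation and $[F_{uv},\mathcal E]=0$, so it holds everywhere.

Write $\Psi=\phi(u)\Phi_1+\phi(v)\Phi_2+\chi$, with $\phi(u)=(1+u/2R)f(\gamma u)$. Take as unknowns $N=\partial_u\partial_v\chi$ and $Q=\partial_uA_v$. If $I_u$ and $I_v$ denote integration from zero, then

$$
\chi=I_uI_vN,\qquad A_v=I_uQ,\qquad A_u=-I_vQ,\qquad \mathcal E=4\ell^2\left(Q-\tfrac i2[A_u,A_v]\right).
$$

The first line of (15) is now an equation for $N$. The last line integrates to

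$$
\begin{aligned}
Q={}&\tfrac i2[A_u,A_v]+\frac{\phi(u)\phi(v)}{4\ell^2}\,\mathcal J(\Phi_1,\Phi_2)\\
&+\frac1{4\ell^2}I_v\Big(i[A_v,\mathcal E]+\phi'(v)\mathcal J(\chi,\Phi_2)+\mathcal J(\Psi,\partial_v\chi-iA_v\Psi)\Big).
\end{aligned}\tag{16}
$$

We solve this fixed point problem in the supremum norm on $\Sigma=\{0\le u,v\le L,\ uv\le d\}$, with $L$ arbitrary and $d$ small. On $\Sigma$,

$$
\begin{gathered}
|A_u|\le v\|Q\|,\qquad |A_v|\le u\|Q\|,\\
|\partial_u\chi|\le v\|N\|,\qquad |\partial_v\chi|\le u\|N\|,\qquad |\chi|\le uv\|N\|.
\end{gathered}
$$

Also $|\phi|$ and $|u\phi'(u)|$ are bounded by a constant $c_0$, uniformly for large $\gamma$ and $R$. On a fixed ball, every term therefore has Lipschitz constant $O(d)$, with one exception. The term $i[A_u\phi'(v)\Phi_2+A_v\phi'(u)\Phi_1]$ in the equation for $N$ is linear in $Q$ and bounded by $2c_0\|Q\|$. In the norm $\|Q\|+\|N\|/(4c_0)$ the map thus has Lipschitz constant $\frac12+O(d)$. Its value at zero is uniformly bounded. For small $d$ it is a contraction of a fixed ball, uniformly in $\gamma$ and $R$.

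As $\gamma,R\to\infty$ we have $\phi\to1$, $u\phi'\to0$ and $\ell\to1$, boundedly and locally uniformly in $u,v>0$. This kind of convergence is preserved by products and by the averages $u^{-1}I_u$ and $v^{-1}I_v$. It therefore holds for each iterate starting from zero, and by uniform contraction for the fixed point.

The limiting iterates depend only on $uv$, because the two averages act identically on functions of $uv$. The limit thus has the stated form, with $\Phi(0)=\Phi_1+\Phi_2$ and $\mathcal E(0)=\mathcal J(\Phi_1,\Phi_2)=\mathbf K\cdot\boldsymbol\sigma+\epsilon w_2$. This is (14). Substitution in (15) and the constraint gives (13), together with Gauss's law

$$
\mathbf j_\tau=\mathbf x\times\mathbf E, \tag{17}
$$

which (13) preserves.

The solution of (13) exists for all $\tau$, since

$$
H=\tfrac12\mathbf E^2+\tfrac\epsilon2E_Y^2+2|\dot\Phi|^2+2|X\Phi|^2+2U
\quad\text{obeys}\quad
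\dot H=-\frac4\tau\left(|\dot\Phi|^2+|X\Phi|^2\right). \tag{18}
$$

It remains to treat the square $[d/L,L]^2$. There (15) gives one first derivative of each of $\Psi,\partial_u\Psi,\partial_v\Psi,A_u,A_v,\mathcal E$ as a smooth function of these variables and $\ell$. The two initial edges lie in $\Sigma$, where the data converge uniformly. Gronwall's inequality in $u+v$ gives existence and convergence of all these variables on the square. This completes the proof.

We can now extract the photon field $G\equiv G_{sz}$, for $w\ne-1$ and up to the first zero of $\Phi$. Equations (2) and (17) give $\dot{\mathbf n}=\rho^{-2}\,\mathbf n\times(\mathbf x\times\mathbf E)$. By (13), the derivative of $\tau\,\mathbf x\times\mathbf E$ is $\epsilon\tau\rho^2y\,\mathbf x\times\mathbf n$. Also $P=\mathbf n\cdot\mathbf E+E_Y$ vanishes at $\tau=0$ and obeys $\dot P=\dot{\mathbf n}\cdot\mathbf E$. Hence, exactly,

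$$
G=\dot{\mathbf n}\cdot\mathbf x+\int_0^\tau\dot{\mathbf n}\cdot\mathbf E\,d\tau',\qquad
\dot{\mathbf n}=\frac{\epsilon}{\tau\rho^2}\,\mathbf n\times\int_0^\tau\tau'\rho^2y\;\mathbf x\times\mathbf n\,d\tau'. \tag{19}
$$

At small $\tau$ we have $\mathbf x\simeq\mathbf K\tau$ and $y\simeq w_2\tau$. Then $\dot{\mathbf n}\simeq\frac14\epsilon w_2\tau^3\mathbf K_\perp$, where $\mathbf K_\perp$ is the part of $\mathbf K$ orthogonal to $\mathbf n(0)$. Since $\mathbf K_\perp^2=\xi^2$,

$$
G=\tfrac38\,\epsilon\,\Delta\,\tau^4+O(\tau^6). \tag{20}
$$

The coefficient is exact in the orientation and the mixing angle, and it does not involve the Higgs potential.

Equation (19) also shows how the photon field is related to an Abelian calculation. At $\epsilon=0$, $\mathbf n$ is constant, $\mathbf x=\alpha\mathbf K$ and $y=w_2\alpha$, where $(\rho,\alpha)$ solves the Abelian Higgs equations. For every orientation, therefore,

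$$
G=\epsilon\Delta\left[\Lambda\alpha+\int_0^\tau\Lambda\Big(\dot\alpha+\frac{\alpha}{\tau'}\Big)d\tau'\right]+O(\epsilon^2),\qquad
\Lambda=\frac1{\tau\rho^2}\int_0^\tau\tau'\rho^2\alpha^2d\tau'. \tag{21}
$$

## VI. Magnetic fields at late times

We now fix $\rho=1$, as in Refs. [3,9]. This is the heavy Higgs limit of (13) when the collision region settles in the broken phase. Indeed, let $U=\lambda U_1$, where $U_1$ has a strict minimum at $\rho=1$. Suppose that the solution of $\ddot\rho+\dot\rho/\tau+U_1'\rho=0$ starting at $|\Phi_1+\Phi_2|$ comes to rest at $\pm1$. As $\lambda\to\infty$, $\Phi$ follows this solution during any interval $\tau\le\tau_1/\sqrt\lambda$, while $\mathbf E$ and $E_Y$ stay fixed. For large $\tau_1$, Eq. (18) then keeps $\rho$ arbitrarily close to 1. The equations for $\mathbf x,y,\mathbf E,E_Y,\mathbf n$ contain $\lambda$ only through $\rho$, so their solutions converge on bounded intervals to those with $\rho=1$.

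All the isovectors stay in one plane. Let $\mathbf m$ be the unit vector orthogonal to $\mathbf n$ in that plane, and write $\dot{\mathbf n}=\omega\mathbf m$. Define

$$
\begin{gathered}
W=\mathbf m\cdot\mathbf x,\qquad Z=\mathbf n\cdot\mathbf x-\epsilon y,\qquad p=\mathbf n\cdot\mathbf x+y,\\
E_W=\mathbf m\cdot\mathbf E,\qquad E_Z=\mathbf n\cdot\mathbf E-\epsilon E_Y.
\end{gathered}
$$

With $M=m_Z/m_W=1/c_W$, the equations are

$$
\begin{aligned}
\dot W+W/\tau&=E_W-\omega(s_W^2p+c_W^2Z), & \dot E_W&=-W-\omega(s_W^2P+c_W^2E_Z),\\
\dot Z+Z/\tau&=E_Z+\omega W, & \dot E_Z&=-M^2Z+\omega E_W,\\
\dot p+p/\tau&=P+\omega W=G, & \dot P&=\omega E_W,
\end{aligned}\tag{22}
$$

where

$$
\omega=c_W^2(WE_Z-ZE_W)+s_W^2(WP-pE_W).
$$

Initially $E_W=a$, $E_Z=-M^2b$, and the other variables vanish. By (14), $(a,b)=2(\xi,w_2)$, so $a^2b=8\Delta$. We call $\theta=\sqrt{a^2+b^2}$ the misalignment.

Define

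$$
\Omega(\tau)=\frac{J_0(\tau)J_1(M\tau)}M-J_1(\tau)J_0(M\tau),\qquad
S(\tau)=\Omega J_1(\tau)+\int_0^\tau\Omega J_0\,d\tau'.
$$

Our main result is the following. *Fix $0<s_W^2<\frac12$ and any $T>0$. As $\theta\to0$, uniformly for $0\le\tau\le T/\theta^2$,*

$$
G=a^2b\left[S(\tau)-C+C\,\frac{J_1(2\sqrt{\kappa\tau})}{\sqrt{\kappa\tau}}\right]+o(\theta^3),\qquad \kappa=\frac{s_W^2a^2}{\pi}, \tag{23}
$$

*where*

$$
C=S(\infty)=\frac{1+2c_W^2}{\pi}\arcsin\frac1{2c_W}-\frac12\;<\;0. \tag{24}
$$

**Bounded times.** At first order in $\theta$, Eqs. (22) give

$$
W=aJ_1(\tau),\quad E_W=aJ_0(\tau),\quad Z=-MbJ_1(M\tau),\quad E_Z=-M^2bJ_0(M\tau),
$$

and $p=P=0$. Hence $\omega=ab\,\Omega+O(\theta^4)$ and $G=a^2bS+O(\theta^5)$.

The error can be sharpened. By (22), $G$ is even in $a$, odd in $b$, and zero at $a=0$. By (21), with $\rho=1$ and $\alpha=2J_1$, it vanishes at $\epsilon=0$ and its term of order $\epsilon$ is exactly proportional to $a^2b$. For bounded $\tau$ and $\theta$ we therefore have

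$$
G=a^2b\left[S(\tau)+O(\epsilon^2\theta^2)\right],\qquad S=O(\epsilon). \tag{25}
$$

On bounded intervals, then, the closed form holds at large misalignment too, to leading order in the mixing angle.

**The constant $C$.** Since $\Omega=O(1/\tau)$, the limit $C$ exists and $S-C=O(\tau^{-1/2})$. Put $I=M\int_0^\infty J_0^2(\tau)J_1(M\tau)\,d\tau$. Using $J_0J_1=-\frac12(J_0^2)'$ and integrating by parts gives

$$
C=I/M^2-\tfrac12(1-I).
$$

We use two classical formulas [18]. The first is

$$
J_0^2(\tau)=\frac1\pi\int_0^\pi J_0\Big(2\tau\sin\frac\psi2\Big)\,d\psi.
$$

The second states that $M\int_0^\infty J_0(k\tau)J_1(M\tau)\,d\tau$ equals 1 for $k<M$ and 0 for $k>M$. Together they give $I=\frac2\pi\arcsin\frac M2$, which is the formula in (24).

In terms of $\beta=\arcsin\frac M2$, we have $C=\frac\beta\pi\left(1+\frac1{2\sin^2\beta}\right)-\frac12$. This is strictly convex, because the Laurent coefficients of $\beta/\sin^2\beta$ are nonnegative. It vanishes at $\beta=\pi/6$ and $\pi/4$, that is, at $s_W^2=0$ and $\frac12$. It is therefore negative in between.

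**Long times.** Because $C\ne0$, the potential $p$ grows like $\theta^3\tau$, and perturbation theory fails at $\tau\sim\theta^{-2}$. We first prove that, for $1\le\tau\le T/\theta^2$,

$$
|W|,|E_W|,|Z|,|E_Z|\le c_1\theta\,\tau^{-1/2},\qquad |P|,\ |p|/\tau\le c_2\theta^3. \tag{26}
$$

Assume these bounds up to some time, and put $q=s_W^2p$. Then $q=O(\theta)$, $\dot q=O(\theta^3)$ and $\omega=-qE_W+O(\theta^2/\tau)$. Up to errors $O(\theta^3/\tau)$, the first four equations in (22) read

$$
\dot W+W/\tau=(1+q^2)E_W,\quad \dot E_W=-W,\quad \dot Z+Z/\tau=E_Z,\quad \dot E_Z=-M^2Z.
$$

Consider

$$
\mathcal N_W=\tau\left[W^2+(1+q^2)E_W^2\right]-WE_W,\qquad
\mathcal N_Z=\tau\left(M^2Z^2+E_Z^2\right)-ZE_Z.
$$

Differentiation gives $\dot{\mathcal N}_W=WE_W/\tau+O(\theta^4\tau^{-1/2})$. For $\tau\geq1$ we also have $\mathcal N_W\ge\frac\tau2(W^2+E_W^2)\geq\tau|WE_W|$. The same relations hold for $Z$. For both quantities, and $\tau\ge\tau_0\ge1$, it follows that

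$$
e^{-1/\tau_0}\mathcal N(\tau_0)-O(\theta^3)\le\mathcal N(\tau)\le e^{1/\tau_0}\mathcal N(\tau_0)+O(\theta^3). \tag{27}
$$

Take $\tau_0=1$. For small $\theta$ this improves the first bound in (26), with a choice of $c_1$ that does not depend on $c_2$.

Let $\Pi(\tau)$ be the supremum of $|P|+|p|/\tau'$ over $\tau'\le\tau$. The formula for $\omega$ gives

$$
|\omega W|+|\omega E_W|\le c\,(\theta^3\tau^{-3/2}+\theta^2\Pi),
$$

where $c$ depends only on $c_1$. Since $\tau p=\int_0^\tau\tau'G\,d\tau'$, the last line of (22) implies $\Pi\le c'(\theta^3+\theta^2\int_1^\tau\Pi\,d\tau')$. Gronwall's inequality gives $\Pi\le c'e^{c'T}\theta^3$. This improves the second bound if $c_2>c'e^{c'T}$. By continuity, (26) holds on the whole interval.

Next we evaluate the current. From (27) and $\tau(J_0^2+J_1^2)\to2/\pi$, we have for any fixed $\tau_0$

$$
\mathcal N_W(\tau)=2a^2/\pi+O(\theta^2/\tau_0)+o(\theta^2)\qquad(\tau\ge\tau_0).
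$$

The equations and the bounds (26) also give

$$
\dot P=-qE_W^2+O(\theta^3\tau^{-3/2}),\qquad
2\tau E_W^2=\mathcal N_W+\frac d{d\tau}(\tau WE_W)+O(\theta^2/\tau).
$$

Insert the second relation in the first and integrate from $\tau_0$. We have $\tau WE_W=O(\theta^2)$ and $q/\tau=O(\theta^3)$, and the derivative of $q/\tau$ is $O(\theta^3/\tau)$. After an integration by parts, the last two terms of the second relation contribute only $O(\theta^5\ln\theta^{-1})$. Thus

$$
P(\tau)=P(\tau_0)-\kappa\int_{\tau_0}^\tau\frac p{\tau'}\,d\tau'+O(\theta^3\tau_0^{-1/2})+o(\theta^3).
$$

For $\tau\ge\tau_0$ we also have $G-P=O(\theta^3/\tau_0)$, while for $\tau\le\tau_0$ the perturbative solution applies. Letting $\theta\to0$ and then $\tau_0\to\infty$, we obtain uniformly

$$
G(\tau)=a^2b\,S(\tau)-\kappa\int_0^\tau\frac{d\tau'}{\tau'^2}\int_0^{\tau'}\tau''G(\tau'')\,d\tau''+o(\theta^3). \tag{28}
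$$

The integral term applied to $a^2b(S-C)$ is $O(\theta^4)$. So $G-a^2b(S-C)$ obeys the same Volterra equation with the constant source $Ca^2b$. Iteration gives

$$
Ca^2b\sum_{j\ge0}\frac{(-\kappa\tau)^j}{j!\,(j+1)!}=Ca^2b\,\frac{J_1(2\sqrt{\kappa\tau})}{\sqrt{\kappa\tau}}.
$$

The error is amplified by at most $e^{\kappa\tau}$, which is bounded. This proves (23).

**Strength and coherence of the field.** For $1\ll\tau\ll1/\kappa$ the massive fields oscillate and die away, while $G$ tends to the constant $Ca^2b$. By Gauss's law, the two sides of the collision have acquired opposite electric charges. The same constant is found if the last term of (3) is omitted, since $G-P\to0$. At $\tau\sim1/\kappa$ the $W$ condensate screens the field through slow plasma oscillations, like those known from boost invariant particle production [19].

For $s_W^2=0.23$, Eq. (24) gives $C\simeq-0.0098$. With $m_W=80.4$ GeV, the coherent field is

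$$
B_\varphi\simeq2.5\times10^{21}\ {\rm G}\times a^2b\;\frac rR. \tag{29}
$$

It keeps its sign until the first zero of $J_1$, at $\tau_*\simeq3.67/\kappa\simeq50/a^2$ in units of $1/m_W$.

Since $ds\,dz=\tau\,d\tau\,d\eta$, the magnetic flux per unit rapidity is

$$
\frac{s_W^2}{e}\int_0^\tau\tau'G\,d\tau'=\frac{\pi Cb}{e}\,\tau J_2(2\sqrt{\kappa\tau})+o(1/\theta). \tag{30}
$$

At $\tau_*$ its magnitude is about $0.62\,|b|/(e\,a^2)$. At fixed $b/a$ this is inversely proportional to the misalignment, which no finite order of perturbation theory can reproduce.

The Abelian estimates questioned in Ref. [5] therefore do not carry over to the photon. The Abelian field is linear in $\theta$ and reverses within a few Compton lengths. The photon field is cubic in $\theta$, but it has a component that stays coherent over a proper time longer by a factor of order $1/(s_W^2\theta^2)$.

These conclusions concern the classical bosonic theory. Sections V and VI take the limit $\gamma,R\to\infty$ first, and Eqs. (23), (29) and (30) also require fixed modulus and small $\theta$. Wall friction, conductivity and the decay of the $W$ and $Z$ must be included before a present-day field strength can be inferred.
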